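\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{The Last-Success Problem with Random Observation Times: Beyond the Monotone Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Suppose a random number of independent Bernoulli trials arrive at uniformly distributed times, and an observer wishes to stop at the last success. For success probabilities $p_k=\theta/(\theta+k-1)$ and a negative binomial prior of shape $\nu$, Gnedin and Derbazi found the optimal strategy when $\nu\geq\theta$, where it is myopic. We determine it in the whole remaining range $0\leq\nu<\theta$. Its cutoffs interlace the myopic ones, and the distance between the $k^\text{th}$ critical roots of the two strategies has exact order $k^{-4}$. We also extend the condition $\nu\geq\theta$ to an arbitrary prior $(\pi_n)$ and any profile with $1/p_k$ concave: the myopic strategy is optimal if $n!\,\pi_np_1\cdots p_n$ is log-concave. The condition is necessary and sufficient for this optimality to persist under every reward for not stopping.
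\end{abstract}

\section{Introduction}

Let $N$ have a known distribution $(\pi_n)$, the prior, and let $N$ trials take place at independent uniform times in $[0,1]$. The $k^\text{th}$ trial in chronological order succeeds with probability $p_k$, independently of everything else. An observer, who sees the trials as they occur but does not know $N$, wins by stopping at the last success. For $p_k=1/k$ this is the best-choice problem with random arrivals.

The natural candidate for the optimum is the myopic strategy $\tau^*$, which accepts a success if this is at least as good as waiting for the next one. Its optimality has been examined one family of priors at a time, for the profile
\begin{equation}\label{profile}
p_k=\frac{\theta}{\theta+k-1},\qquad k\geq1,\quad\theta>0.
\end{equation}
The work closest to ours is the following.
\begin{itemize}
\item[--] For $\theta=1$, the strategy $\tau^*$ is optimal under the Poisson prior (Cowan and Zabczyk \cite{CZ}), the geometric prior (Bruss \cite{BrussCZ}), the negative binomial prior of integer shape (Kurushima and Ano \cite{AnoK}) and the uniform prior (Tamaki and Wang \cite{TW}).
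\item[--] For $\theta=1$ and the logarithmic series prior, neither the $1/e$-strategy (Bruss and Rogers \cite{BR}) nor $\tau^*$ (Gnedin and Derbazi \cite{Trap}) is optimal in general.
\item[--] Gnedin and Derbazi \cite{GD} treated all $\theta$ under the negative binomial prior ${\rm NB}(\nu,q)$. Here $\tau^*$ accepts a success with index $k$ at time $t$ if $q(1-t)\leq\alpha_k$, where $\alpha_k$ is the root of a hypergeometric equation. Their main theorem says that the roots converge to $\alpha^*=1-e^{-1/\theta}$, and are increasing, constant or decreasing according as $\nu>\theta$, $\nu=\theta$ or $\nu<\theta$. Hence $\tau^*$ is optimal for all $q$ precisely when $\nu\geq\theta$. The optimal strategy for $\nu<\theta$ was not identified.
\item[--] Derbazi \cite{D} proved that $\tau^*$ is optimal for all $\theta$ under the Poisson prior.
\item[--] Chen and Tang \cite[Section 3.2]{CT} studied a variant of the best-choice problem which agrees with ours (for $\theta=1$) after the first arrival. They showed for a general prior that the Bayes strategy has one time threshold for each index.
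\end{itemize}

We improve the main theorem of \cite{GD} in two directions.

First, we settle the range $0\leq\nu<\theta$, where $\nu=0$ stands for the logarithmic series prior. The optimal strategy accepts a success if $q(1-t)\leq\beta_k$, and Theorem \ref{main} shows that
$$\alpha_1>\beta_1>\alpha_2>\beta_2>\alpha_3>\cdots\downarrow\alpha^*.$$
Thus every myopic root is wrong, but by less than one step of the index. Theorem \ref{asymp} gives the size of the error,
$$\alpha_k-\beta_k\sim\frac{\theta(\theta-\nu)^2(\alpha^*)^2(1-\alpha^*)}{2k^4}.$$
We do not obtain a closed formula for $\beta_k$. It is the limit of an explicit monotone iteration, for which we give a factorially small error bound.

Secondly, we dispense with the negative binomial assumption. By Theorem \ref{criterion}, if $1/p_k$ is concave, as it is for (\ref{profile}), then $\tau^*$ is optimal whenever $n!\,\pi_np_1\cdots p_n$ is log-concave. This contains all the results on optimality of $\tau^*$ listed above. In the best-choice problem it covers every log-concave prior. If rewards for not stopping are admitted, the condition on the prior is necessary, and the one on the profile cannot be weakened.

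In the spirit of Bruss' odds theorem \cite{Odds}, we work throughout with the ratio of the reward for continuing to the reward for stopping.

\section{Cutoff strategies in the general setting}

As in \cite{GD}, we assume $p_1=1$ and $0<p_k<1$ for $k>1$, and place the prior in a power series family
$$\pi_n=\frac{w_nq^n}{H(q)},\qquad H(x)=\sum_nw_nx^n,\qquad w_n\geq0.$$
Every prior has this form, with $q=1$. Let $\varrho$ be the radius of convergence of $H$, and $I=(0,\varrho)$. We measure time by the decreasing variable $x=q(1-t)$. State $(x,k)$ means that $k$ trials have occurred by time $x$. We consider $x\in I$ and those $k\geq1$ for which $\prob(N\geq k)>0$. In this state
\begin{equation}\label{posterior}
\prob_{x,k}(N=k+j)=\frac{(k+j)!\,w_{k+j}\,x^j}{j!\,H^{(k)}(x)},\qquad j\geq0,
\end{equation}
and the epochs $Y_{k+1}>\cdots>Y_N$ of the remaining trials are uniform order statistics on $(0,x)$. None of this depends on $q$. We write $K_y$ for the number of trials that have occurred by time $y$.

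Let $W_0(x,k)$ and $W_1(x,k)$ be the probabilities of no further success and of exactly one. Let $V(x,k)$ be the maximal winning probability by stopping at a later trial, and $V^{(\ell)}(x,k)$ the maximum when only the next $\ell$ successes may be chosen. Then $V^{(0)}=0$ and $V^{(1)}=W_1$. Also $V^{(\ell)}\uparrow V$, because $V-V^{(\ell)}\leq\prob_{x,k}(N>k+\ell)$. All these functions are continuous in $x$, since after rescaling the remaining time they depend on $x$ only through (\ref{posterior}), which is continuous in total variation. Put
$$Q_k(x)=\frac{W_1(x,k)}{W_0(x,k)},\qquad R_k(x)=\frac{V(x,k)}{W_0(x,k)},\qquad R^{(\ell)}_k(x)=\frac{V^{(\ell)}(x,k)}{W_0(x,k)}.$$

The myopic strategy stops at the first success with $Q_k(x)\leq1$. The success states form a Markov chain with finite lifetime, and the rewards are bounded. So by the general theory \cite{CRS} it is optimal to stop at the first success with $R_k(x)\leq1$, and any optimal strategy almost surely makes the same decisions where $R_k(x)\neq1$. We call $\tau^*$ \emph{optimal in every state} if the two stopping sets coincide.

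Introduce
$$r_k=\frac{p_k}{1-p_k}\ \ (k\geq 2),\qquad s_n=\prod_{i=2}^n(1-p_i),\qquad G(x)=\sum_{n\geq1}w_ns_nx^n,$$
and write
$$G_k=G^{(k)},\qquad\rho_k=r_{k+1}\frac{G_{k+1}}{G_k}.$$
Let $\widetilde\me_{x,k}$ be the expectation for the arrival process with weights $w_ns_n$ in place of $w_n$. This is the original process conditioned to have no further successes. For a nonnegative family of functions $f=(f_k)$ define
\begin{equation}\label{K}
(\K f)_k(x)=\sum_{j\geq1}r_{k+j}\int_0^x\frac{(x-y)^{j-1}}{(j-1)!}\,\frac{G_{k+j}(y)}{G_k(x)}\,f_{k+j}(y)\,{\rm d}y.
\end{equation}

\begin{lemma}\label{odds}
We have $Q=\K1$, $R^{(\ell+1)}=\K(1\vee R^{(\ell)})$ and
\begin{equation}\label{DP}
R=\K(1\vee R)=Q+\K(R-1)_+.
\end{equation}
Moreover,
\begin{equation}\label{rep}
(\K f)_k(x)=\widetilde\me_{x,k}\sum_{i=k+1}^Nr_if_i(Y_i)=\widetilde\me_{x,k}\int_0^x\rho_{K_y}(y)f_{K_y+1}(y)\,{\rm d}y.
\end{equation}
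\end{lemma}

\begin{proof}
From (\ref{posterior}) we get $W_0(x,k)=G_k(x)/(s_kH^{(k)}(x))$ and, for $0<y<x$,
\begin{align}
\prob_{x,k}(Y_{k+j}\in{\rm d}y)&=\frac{(x-y)^{j-1}}{(j-1)!}\,\frac{H^{(k+j)}(y)}{H^{(k)}(x)}\,{\rm d}y,\label{lawY}\\
\prob_{x,k}(K_y=k+j)&=\frac{(x-y)^j}{j!}\,\frac{H^{(k+j)}(y)}{H^{(k)}(x)}.\label{lawK}
\end{align}
If trial $k+j$ occurs, it is the next success with probability $p_{k+j}s_{k+j-1}/s_k$. Multiplying this by (\ref{lawY}) and by $W_0(y,k+j)/W_0(x,k)$ gives the kernel in (\ref{K}). Thus $W_0\cdot\K f$ is the expected value of $W_0f$ at the next success, counted as zero if there is none. Since $V^{(\ell+1)}$ is the expected value of $W_0\vee V^{(\ell)}$ at the next success, the recursion follows, and monotone convergence gives (\ref{DP}). Formulas (\ref{lawY}) and (\ref{lawK}), with $G$ in place of $H$, give (\ref{rep}).
\end{proof}

We shall use the coupling from the proof of Lemma 2 in \cite{GD}. Under $\widetilde\me$ the process $K_y$ is a Markov birth process. If $x\leq x'$ and $k\leq k'$, run copies $K$ and $K'$ from $(x,k)$ and $(x',k')$ independently until they meet, and together afterwards. Then
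\begin{equation}\label{coupling}
K_y\leq K'_y\qquad\text{for all }y\leq x.
\end{equation}

Define the myopic and the optimal roots by
$$\alpha_k=\sup\{x\in I:Q_k(x)\leq1\},\qquad\beta_k=\sup\{x\in I:R_k(x)\leq1\},$$
where $\sup\varnothing=0$. Clearly $\beta_k\leq\alpha_k$. The next result extends the threshold structure found in \cite{CT} to arbitrary profiles.

\begin{assertion}\label{cutoff}
For every prior and profile, the functions $Q_k$, $R_k-Q_k$ and $R_k^{(\ell)}-Q_k$ $(\ell\geq1)$ are nondecreasing. Hence it is optimal to stop at the first success whose time $t$ and index $k$ satisfy
$$t\geq b_k:=\left(1-\frac{\beta_k}{q}\right)_+.$$
If $w_n>0$ for all $n\geq1$, then $Q_k$ and $R_k$ increase strictly, and the optimal strategy is almost surely unique.
\end{assertion}

\begin{proof}
Take $k=k'$ in (\ref{coupling}). Then $N\leq N'$ and $Y_i\leq Y'_i$ for $k<i\leq N$. By the first formula in (\ref{rep}), $\K$ preserves the class of nonnegative families that are nondecreasing in $x$. By induction this class contains all $R^{(\ell)}$, hence also $R^{(\ell+1)}-Q=\K(R^{(\ell)}-1)_+$ and the limit $R-Q$.

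The function $Q_k(x)=\widetilde\me_{x,k}(r_{k+1}+\cdots+r_N)$ is the mean of a strictly increasing function of $N$ under a power series law with parameter $x$. For positive weights this law is nondegenerate, so $Q_k$ increases strictly, and with it $R_k$. A tie $R_k(Y_k)=1$ then has probability zero.
\end{proof}

\section{Log-concave and log-convex priors}

The dependence on the index is governed by the sequence
$$m_n=n!\,w_n\,p_1\cdots p_n,\qquad n\geq1.$$
We call it log-concave if $m_im_{j+1}\leq m_{i+1}m_j$ for all $1\leq i<j$. Equivalently, $m_{n+1}^2\geq m_nm_{n+2}$ for all $n$ and the support is an interval. We call it log-convex if it is positive and the opposite inequalities hold. Replacing $w_n$ by $\pi_n$ affects neither property. Concavity or convexity of $1/p_n$ will refer to the range $n\geq2$.

\begin{lemma}\label{index}
If $1/p_n$ is concave and $m_n$ is log-concave, then $Q_k(x)$ and $R_k(x)$ are nonincreasing in $k$. If $1/p_n$ is convex and $m_n$ is log-convex, they are nondecreasing in $k$. In both cases the step from $k$ to $k+1$ is strict when $m_{k+1}^2\neq m_km_{k+2}$.
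\end{lemma}

\begin{proof}
Put $M_k=r_2\cdots r_kG_k$ and $d_k=1/r_{k+1}=1/p_{k+1}-1$. Then
$$M_k(0)=m_k,\qquad M_k'=d_kM_{k+1},\qquad\rho_k=M_{k+1}/M_k.$$
For $i\leq j$ let $\Delta_{i,j}=M_iM_{j+1}-M_{i+1}M_j$, so that $\Delta_{j,j}=0$. For $i<j$, differentiation gives
\begin{equation}\label{Delta}
\Delta_{i,j}'=d_{j+1}\Delta_{i,j+1}+d_{i+1}\Delta_{i+1,j}+\big[(d_{j+1}-d_j)-(d_{i+1}-d_i)\big]M_{i+1}M_{j+1}.
\end{equation}
In the concave case all $\Delta_{i,j}(0)$ and the square bracket are nonpositive, while $M_{i+1}M_{j+1}$ has nonnegative Taylor coefficients. By (\ref{Delta}) and induction on the degree, every Taylor coefficient of every $\Delta_{i,j}$ is nonpositive. Thus $\Delta_{k,k+1}(x)\leq\Delta_{k,k+1}(0)\leq0$, which gives $\rho_{k+1}\leq\rho_k$ on $I$. In the convex case all these inequalities are reversed.

Now take $x=x'$ and $k'=k+1$ in (\ref{coupling}), and use the second formula in (\ref{rep}). If $f_k\geq0$ is monotone in $k$ in the same direction as $\rho_k$, then so is $(\K f)_k$. By induction this holds for every $R^{(\ell)}$, hence for $Q$ and $R$. If $\Delta_{k,k+1}(0)\neq0$, then for $f=1$ and for $f=1\vee R$ the two coupled integrands differ strictly until the first jump, which gives the last claim.
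\end{proof}

To state a converse we allow, following Ferguson \cite{Ferguson}, a reward $c\in[0,1)$ for not stopping at all. A win still pays $1$ and a wrong stop pays $0$, so the original problem has $c=0$. Waiting for the next success is now worth $W_1+cW_0$, and the myopic strategy stops when $c+Q_k(x)\leq1$. As in Lemma \ref{odds}, the ratio $R^c$ of the continuation value to $W_0$ is the limit of the iterates of $f\mapsto c+\K(1\vee f)$ started from $0$, and
\begin{equation}\label{DPc}
R^c=c+Q+\K(R^c-1)_+.
\end{equation}

\begin{thm}\label{criterion}
Suppose $1/p_n$ is concave. For an arbitrary prior the following are equivalent:
\begin{itemize}
\item[\rm(i)] the sequence $n!\,\pi_np_1\cdots p_n$, $n\geq1$, is log-concave,
\item[\rm(ii)] $Q_k(x)$ is nonincreasing in $k$ for every $x\in I$,
\item[\rm(iii)] for each $c\in[0,1)$, the myopic strategy is optimal in every state.
\end{itemize}
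In particular, {\rm(i)} implies that $\tau^*$ is optimal for all $q$, and that $\beta_k=\alpha_k$ is nondecreasing. If $1/p_n$ is not concave, there is a prior that satisfies {\rm(i)} but neither {\rm(ii)} nor {\rm(iii)}.
\end{thm}

\begin{proof}
Lemma \ref{index} shows that (i) implies (ii).

Assume (ii) and let $c+Q_k(x)\leq1$. By Proposition \ref{cutoff} the same inequality holds in all states $(y,j)$ with $y\leq x$ and $j\geq k$. On this set every iterate of $f\mapsto c+\K(1\vee f)$ equals $c+Q$, so $R^c_k(x)\leq1$. Since always $R^c\geq c+Q$, the stopping sets coincide, which is (iii).

Next, (iii) fails as soon as
\begin{equation}\label{bad}
0<Q_k(x)<\min\{1,Q_{k+1}(x)\}\qquad\text{for some }(x,k).
\end{equation}
Indeed, for $c=1-Q_k(x)$ the myopic strategy stops in state $(x,k)$. But $R^c_{k+1}(y)\geq c+Q_{k+1}(y)>1$ for $y$ near $x$, so $R^c_k(x)>1$ by (\ref{DPc}).

Suppose (i) fails. If the support has a gap, choose $k$ with $m_k>0=m_{k+1}$ and with some later term positive. Then $Q_k(0+)=0$ while $Q_{k+1}\geq r_{k+2}$. Otherwise $0<m_{k+1}^2<m_km_{k+2}$ for some $k$, and $Q_i(x)\sim x\,m_{i+1}/m_i$ as $x\to0$ for $i=k,k+1$. In both cases (\ref{bad}) holds for small $x$. So (iii) implies (i).

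Finally, let $d_{k+2}-d_{k+1}>d_{k+1}-d_k$ for some $k$. Choose the weights so that $m_n=1$ for $n\leq k+3$ and $m_n=0$ afterwards. Then (i) holds, and for $i=k,k+1$
$$Q_i(x)=\frac{x+\frac12(d_i+d_{i+1})x^2+O(x^3)}{1+d_ix+O(x^2)}=x+\frac{d_{i+1}-d_i}{2}\,x^2+O(x^3).$$
This again gives (\ref{bad}) for small $x$.
\end{proof}

\paragraph{The profile (\ref{profile}).}
Here $1/p_n$ is linear, and (i) says that the support of $(\pi_n)_{n\geq1}$ is an interval on which
$$\frac{n+1}{n+\theta}\cdot\frac{\pi_{n+1}}{\pi_n}\quad\text{is nonincreasing.}$$
For ${\rm NB}(\nu,q)$ this quantity is $q(n+\nu)/(n+\theta)$, and we recover the condition $\nu\geq\theta$ of \cite{GD}. For every $\theta$ the condition holds for the Poisson, binomial and hypergeometric priors. For $\theta\leq1$ it holds for all log-concave priors. It is also preserved when $N$ is conditioned to lie in an interval.

\paragraph{The Poisson prior.}
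If $1/p_n$ is concave then, being positive, it is nondecreasing. So $m_{n+1}/m_n=p_{n+1}$ is nonincreasing, and $\tau^*$ is optimal for Poisson arrivals under every such profile. An example is $p_n=n^{-\gamma}$ with $0<\gamma\leq1$.

\paragraph{The log-convex case.}
If $1/p_n$ is convex and $m_n$ is log-convex, Lemma \ref{index} shows that the optimal cutoffs satisfy $b_1\leq b_2\leq\cdots$. If also $m_{k+1}^2<m_km_{k+2}$ and $\alpha_k<\varrho$, then $Q_{k+1}(\alpha_k)>1$, and (\ref{DP}) gives $\beta_k<\alpha_k$.

\paragraph{Remark.}
Condition (i) is not necessary for optimality at the single value $c=0$. For instance, if $p_k=1/k$ and $N\leq3$, then $Q_2\leq1/2$ and $Q_3=0$, so $\tau^*$ is optimal for any prior.

\section{The optimal strategy under the negative binomial prior}

From now on the profile is (\ref{profile}), so $r_{k+1}=\theta/k$, and
$$w_n=\frac{\Gamma(\nu+n)}{n!}\quad(n\geq1),\qquad0\leq\nu<\theta,\qquad\delta:=\theta-\nu.$$
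These are the weights of ${\rm NB}(\nu,q)$ for $\nu>0$, and of the logarithmic series prior for $\nu=0$. The weight $w_0$ plays no role, and $I=(0,1)$.

For $\nu=\theta$ the successes form a Poisson process \cite{BrussCZ,GD}. We represent our prior as a mixture of such priors, and compare the observer with one who is told the mixing variable. Analytically the mixture is Euler's integral for the hypergeometric function, which is also used in \cite{GD}.

Let $\langle\cdot\rangle_{x,k}$ denote the average over $z\in(0,1)$ with respect to the probability density proportional to
\begin{equation}\label{density}
z^{\nu-1}(1-z)^{\delta-1}\left(\frac{z}{1-xz}\right)^k.
\end{equation}
Comparing likelihood ratios, we see that this law increases stochastically in $x$. Put
$$L=-\theta\log(1-xz),\qquad\psi(u)=\begin{cases}u,&0\leq u\leq1,\\ e^{u-1},&u\geq1.\end{cases}$$

\begin{lemma}\label{mixture}
For $0<x<1$ and $k\geq1$,
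$$\rho_k(x)=\Big\langle\frac{\theta z}{1-xz}\Big\rangle_{x,k},\qquad Q_k(x)=\langle L\rangle_{x,k},\qquad R_k(x)\leq\langle\psi(L)\rangle_{x,k}.$$
Furthermore, $\alpha^*<\alpha_k<1$.
\end{lemma}

\begin{proof}
Let $w_n(z)=\Gamma(\theta+n)z^n/n!$. By the beta integral,
\begin{equation}\label{mix}
w_n=\frac1{\Gamma(\delta)}\int_0^1w_n(z)\,z^{\nu-1}(1-z)^{\delta-1}\,{\rm d}z,\qquad n\geq1.
\end{equation}
Since $s_n=\Gamma(\theta+1)(n-1)!/\Gamma(\theta+n)$, the weights $w_n(z)$ have
$$G_k(x)=\Gamma(\theta+1)\,(k-1)!\left(\frac z{1-xz}\right)^k,\qquad\rho_k(x)=\frac{\theta z}{1-xz}=\frac{\partial L}{\partial x}.$$
The latter does not depend on $k$, so by Lemma \ref{odds} neither do the corresponding $Q$, $R^{(\ell)}$ and $R$. We find $Q=L$, and ${\rm d}R/{\rm d}L=1\vee R$ with $R=0$ at $L=0$, whence $R=\psi(L)$.

For a fixed strategy in state $(x,k)$, the winning probability multiplied by $s_kH^{(k)}(x)$ is linear in the weights, by (\ref{posterior}). Hence $G_k$ and $G_kQ_k$ are linear in the weights, and $G_kR_k$ is a supremum of linear functionals. Integrating as in (\ref{mix}) gives the three relations.

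As $L<-\theta\log(1-x)$, we have $Q_k(\alpha^*)<1$. Under the density $\theta(1-z)^{\theta-1}$ the variable $-\theta\log(1-z)$ has mean $1$, and the ratio of (\ref{density}) to this density is strictly increasing. Therefore
$$Q_k(1-)\geq\langle-\theta\log(1-z)\rangle_{1/2,\,k}>1.\qedhere$$
\end{proof}

\begin{lemma}\label{IFR}
Under $\langle\cdot\rangle_{x,k}$ the variable $L$ has a log-concave survival function.
\end{lemma}

\begin{proof}
The variable $u=L/\theta$ has density on $(0,-\log(1-x))$ proportional to
$$(1-e^{-u})^{\nu+k-1}\,(e^{-u}-1+x)^{\delta-1}\,e^{(k-1)u}.$$
If $\delta\geq1$, all three factors are log-concave, hence so is the survival function (see the Appendix). If $\delta<1$, all three factors are nondecreasing. The survival function is then concave on this interval, and in particular log-concave.
\end{proof}

\begin{thm}\label{main}
Let $0\leq\nu<\theta$ and $0<q<1$. The optimal strategy is almost surely unique. It stops at the first success whose time $t$ and index $k$ satisfy $q(1-t)\leq\beta_k$, where $\beta_k$ is the only root of $R_k(x)=1$. The roots do not depend on $q$, and
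\begin{equation}\label{interlace}
\alpha_{k+1}<\beta_k<\alpha_k\qquad\text{for all }k\geq1.
\end{equation}
The myopic strategy attains the optimal winning probability if and only if $q\leq\beta_1$.
\end{thm}

\begin{proof}
Fix $x=\alpha_{k+1}$, so that $\langle L-1\rangle_{x,k+1}=0$. Raising the index from $k$ to $k+1$ multiplies (\ref{density}) by $z/(1-xz)=(e^{L/\theta}-1)/x$. Hence
$$\big\langle(L-1)(e^{L/\theta}-1)\big\rangle_{x,k}=0.$$
Since $(e^{u/\theta}-1)/u$ increases in $u$, we have
$$(u-1)(e^{u/\theta}-1)\geq(e^{1/\theta}-1)\,u(u-1)\qquad\text{for all }u\geq0.$$
It follows that $\langle L^2\rangle_{x,k}\leq\langle L\rangle_{x,k}$. By Lemma \ref{IFR} we may apply Lemma \ref{moment} of the Appendix, which together with Lemma \ref{mixture} yields
$$R_k(\alpha_{k+1})\leq\langle\psi(L)\rangle_{x,k}<1.$$
So $\alpha_{k+1}<\beta_k\leq\alpha_k$. On the interval $(\alpha_{k+1},\alpha_k)$ we have $R_{k+1}\geq Q_{k+1}>1$, and (\ref{DP}) gives $R_k(\alpha_k)>Q_k(\alpha_k)=1$. This proves (\ref{interlace}). The form and uniqueness of the optimal strategy follow from Proposition \ref{cutoff}.

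The first trial is always a success. If $q\leq\beta_1$, both strategies accept it, so they coincide. If $q>\beta_1$, then with positive probability it falls in $(\beta_1,\min\{\alpha_1,q\})$, where $\tau^*$ stops although continuing is strictly better.
\end{proof}

The last assertion sharpens the non-optimality statement of \cite{GD} by identifying the values of $q$ for which it holds.

\paragraph{The case $\nu=0$, $\theta=1$.}
This is the best-choice problem of \cite{BR,Trap}. For $k=1$ the variable $L$ is uniform on $(0,\lambda)$, where $\lambda=-\log(1-x)$. We recover the value $\alpha_1=1-e^{-2}$ found in \cite{Trap}. For $\lambda\geq1$ we have $\langle\psi(L)\rangle_{x,1}=(e^{\lambda-1}-\frac12)/\lambda$, which is below $1$ at $\lambda=1.857$. Thus $0.843<\beta_1<0.865$.

\section{Approximation and asymptotics of the roots}

\subsection{Looking further ahead}

The functions $R^{(\ell)}$ are obtained by iterating the explicit operator (\ref{K}). Let $\beta_k^{(\ell)}$ be the root of $R_k^{(\ell)}(x)=1$, so that $\beta_k^{(1)}=\alpha_k$. Put $\Lambda(x)=-\theta\log(1-x)$.

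\begin{assertion}
The roots $\beta_k^{(\ell)}$ are nonincreasing in $\ell\geq1$, and
$$0\leq\beta_k^{(\ell)}-\beta_k\leq\frac{k+\theta}{\theta(k+\nu)}\sum_{j>\ell}\frac{\Lambda(\alpha_k)^j}{j!}.$$
\end{assertion}

\begin{proof}
Monotonicity and the lower bound follow from $R^{(\ell)}\uparrow R$. By Lemma \ref{mixture}, $\rho_k\leq\Lambda'$ for all $k$. Induction based on (\ref{rep}) then gives $R_k^{(j)}-R_k^{(j-1)}\leq\Lambda^j/j!$ for $j\geq1$. Hence
$$R_k^{(\ell)}(\beta_k^{(\ell)})-R_k^{(\ell)}(\beta_k)=R_k(\beta_k)-R_k^{(\ell)}(\beta_k)\leq\sum_{j>\ell}\frac{\Lambda(\alpha_k)^j}{j!}.$$
By Proposition \ref{cutoff} the left side is at least $Q_k(\beta_k^{(\ell)})-Q_k(\beta_k)$. Since (\ref{density}) increases stochastically in $x$,
$$Q_k'(x)\geq\Big\langle\frac{\theta z}{1-xz}\Big\rangle_{x,k}\geq\theta\langle z\rangle_{0,k}=\frac{\theta(k+\nu)}{k+\theta}.\qedhere$$
\end{proof}

\subsection{The error of the myopic roots}

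\begin{thm}\label{asymp}
Let $0\leq\nu<\theta$ and $A=(\theta-\nu)\alpha^*(1-\alpha^*)$. As $k\to\infty$,
$$\beta_k=\alpha^*+\frac Ak+O(k^{-2}),\qquad\alpha_k-\beta_k=\frac{\theta A^2}{2(1-\alpha^*)\,k^4}+O(k^{-5}).$$
\end{thm}

\begin{proof}
All roots lie in $J=[\alpha^*,\alpha_1]\subset(0,1)$, and the estimates below are uniform in $x\in J$.

\emph{Step 1: the myopic roots.} In terms of $\eta=(1-z)/(1-xz)$ we have $L=\Lambda(x)+\theta\log(1-x\eta)$, and $\eta$ has density on $(0,1)$ proportional to
$$\eta^{\delta-1}(1-\eta)^{\nu+k-1}(1-x\eta)^{-\theta}.$$
This is a beta density multiplied by $1+O(\eta)$. So for each fixed $j$,
$$\langle\eta^j\rangle_{x,k}=\delta(\delta+1)\cdots(\delta+j-1)\,k^{-j}+O(k^{-j-1}).$$
With averages and covariances taken under $\langle\cdot\rangle_{x,k}$, Lemma \ref{mixture} gives
\begin{align}
Q_k(x)&=\Lambda(x)-\frac{\theta\delta x}k+O(k^{-2}),\label{e1}\\
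Q_k'(x)&=\Lambda'(x)-\Big\langle\frac{\theta\eta}{1-x\eta}\Big\rangle+\cov\Big(L,\frac{\theta\eta}{1-x\eta}\Big)=\frac\theta{1-x}+O(k^{-1}),\label{e2}\\
Q_{k+1}(x)-Q_k(x)&=-\frac{\cov(L,\eta)}{\langle1-\eta\rangle}=\frac{\theta\delta x}{k^2}+O(k^{-3}),\label{e3}\\
\frac{G_{k+1}(x)}{G_k(x)}&=\frac{k\,\langle1-\eta\rangle}{1-x}\leq\frac k{1-x}.\label{e4}
\end{align}
By (\ref{e1}), $\alpha_k=\alpha^*+A/k+O(k^{-2})$, and (\ref{interlace}) gives the first claim. From $Q_k(\alpha_k)=Q_{k+1}(\alpha_{k+1})$, (\ref{e2}) and (\ref{e3}) we get
\begin{equation}\label{gap}
\varepsilon_k:=\alpha_k-\alpha_{k+1}=\frac A{k^2}+O(k^{-3}).
\end{equation}

\emph{Step 2: a bound for $E_k:=R_k-Q_k$.} Fix an integer $h\geq0$, and let $x\in J$ satisfy $x\leq\alpha_{k-h}$. Constants may depend on $h$. Expand $E=\K(R-1)_+$ as in (\ref{K}). By (\ref{interlace}), the $j^\text{th}$ integrand vanishes unless $y>\alpha_{k+j+1}$. By (\ref{gap}),
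$$x-\alpha_{k+j+1}\leq\sum_{i=k-h}^{k+j}\varepsilon_i\leq\frac{Cj}{k(k+j)}.$$
Also $r_{k+j}\leq\theta/k$, and (\ref{e4}) gives
$$\frac{G_{k+j}(y)}{G_k(x)}\leq\frac{G_{k+j}(x)}{G_k(x)}\leq\left(\frac{k+j}{1-\alpha_1}\right)^j.$$
Since $j^j\leq e^jj!$ and $R_{k+j}$ is increasing, the $j^\text{th}$ term of $E_k(x)$ is at most
\begin{equation}\label{term}
\frac\theta k\left(\frac{C'}k\right)^j\big(R_{k+j}(x)-1\big)_+.
\end{equation}
By Lemma \ref{mixture} all $R_i$ are bounded on $J$ by $\psi(\Lambda(\alpha_1))$. So $E_k(x)=O(k^{-2})$, and the terms with $j\geq4$ add up to $O(k^{-5})$.

For $j\leq3$ apply this bound on $E$ with $(k+j,h+j)$ in place of $(k,h)$. Together with (\ref{e2}) and (\ref{gap}) it gives
$$\big(R_{k+j}(x)-1\big)_+\leq\big(Q_{k+j}(x)-1\big)_++E_{k+j}(x)=O(k^{-2}).$$
Returning to (\ref{term}), we conclude that $E_k(x)=O(k^{-4})$, and that the terms with $j\geq2$ add up to $O(k^{-5})$.

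\emph{Step 3: the leading term.} Let $\kappa=\theta/(1-\alpha^*)$. As $R_k(\beta_k)=1=Q_k(\alpha_k)$, formula (\ref{e2}) gives
\begin{equation}\label{link}
E_k(\beta_k)=Q_k(\alpha_k)-Q_k(\beta_k)=\big(\kappa+O(k^{-1})\big)(\alpha_k-\beta_k).
\end{equation}
Hence $\alpha_k-\beta_k=O(k^{-4})$, and $\beta_k-\beta_{k+1}=A/k^2+O(k^{-3})$. By Step 2,
$$E_k(\beta_k)=\int_{\beta_{k+1}}^{\beta_k}\rho_k(y)\,\frac{G_k(y)}{G_k(\beta_k)}\,\big(R_{k+1}(y)-1\big)\,{\rm d}y+O(k^{-5}).$$
On the range of integration, (\ref{e4}) gives $\rho_k(y)=\kappa+O(k^{-1})$ and $G_k(y)/G_k(\beta_k)=1+O(k^{-1})$. By (\ref{e2}) and Step 2,
$$R_{k+1}(y)-1=R_{k+1}(y)-R_{k+1}(\beta_{k+1})=\kappa\,(y-\beta_{k+1})+O(k^{-3}).$$
Thus $E_k(\beta_k)=\kappa^2A^2/(2k^4)+O(k^{-5})$, and (\ref{link}) completes the proof.
\end{proof}

\section{Appendix: a moment inequality}

We use the standard fact that if $g\geq0$ is integrable and log-concave on an interval, and zero outside it, then $t\mapsto\int_t^\infty g(u)\,{\rm d}u$ is log-concave \cite{Prekopa}.

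\begin{lemma}\label{moment}
Let $X\geq0$ be a bounded random variable with a density and a log-concave survival function. If $\me X^2\leq\me X$, then $\me\psi(X)<1$.
\end{lemma}

\begin{proof}
The function
$$\Phi(t)=\tfrac12\,\me(X-t)_+^2=\int_t^\infty\!\!\int_u^\infty\prob(X>v)\,{\rm d}v\,{\rm d}u$$
is log-concave on $[0,\infty)$. Its logarithmic derivative at $0$ equals $-2\,\me X/\me X^2\leq-2$. Hence $\Phi(1+u)\leq\Phi(1)e^{-2u}$ for $u\geq0$.

With $v=(X-1)_+$, Taylor's formula gives
$$\psi(X)=X+e^v-1-v=X+\frac{v^2}2+\frac12\int_0^\infty e^u(v-u)_+^2\,{\rm d}u.$$
Taking expectations,
$$\me\psi(X)=\me X+\Phi(1)+\int_0^\infty e^u\,\Phi(1+u)\,{\rm d}u\leq\me X+2\Phi(1)=\me X+\me(X-1)_+^2.$$
The assumptions force $\prob(X<1)>0$. So the right side is strictly less than $\me X+\me(X-1)^2=1+\me X^2-\me X\leq1$.
\end{proof}

\end{document}
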